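\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,bbm,float}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Irr}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\FPdim}{FPdim}

\title{Transitive fusion categories of odd rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
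We prove a congruence between the Galois conjugates of the global dimension of any spherical fusion category. When the Grothendieck ring is an integral domain of odd rank, it implies that every prime dividing the Frobenius-Schur exponent divides the rank or ramifies in the dimension field. This gives effective rank-finiteness for such categories in all odd prime ranks and all odd ranks below $27$, and their fusion rules in ranks $5$, $7$ and $19$.
\end{abstract}

\section{Introduction}

There are finitely many modular fusion categories of each rank \cite{BNRW}, and their dimensions can now be bounded explicitly \cite{Li}. Without a braiding, rank-finiteness is an open problem. Classifications exist in rank $2$ \cite{O2}, in rank $3$ under a pivotal assumption \cite{O3}, and for Grothendieck rings in rank $4$ \cite{DPP}. Finiteness also holds in every rank when the Frobenius-Perron dimension is an integer \cite[Proposition 8.38]{ENO}. Here we study the opposite extreme, in which the dimensions of objects are as irrational as possible. A spherical fusion category $\C$ will be called \emph{transitive} if the field $\KK$ generated by these dimensions has degree equal to the rank $r$ of $\C$. Equivalently, the Galois group permutes the irreducible representations of the Grothendieck ring transitively, or this ring has no zero divisors.

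\par Ng, Wang and Zhang \cite{NWZ} classified the transitive \emph{modular} fusion categories. They are the products, over distinct primes $p\geq5$, of Galois conjugates of the categories $\mathcal{T}_p:=\C(\mathfrak{sl}_2,p-2)_{\mathrm{ad}}$ of rank $(p-1)/2$. One consequence is that only primes ramified in $\KK$ can divide the norm of the global dimension $D$. Their proof relies on a representation of the modular group of dimension $r$. In the absence of a braiding one has only the representation attached to the double $\Z(\C)$, whose rank is not known to be bounded in terms of $r$. We show that in odd rank the restriction on primes nevertheless survives, apart from divisors of $r$.

\begin{theorem}\label{main}
Let $\C$ be a transitive spherical fusion category of odd rank $r>1$.
\begin{enumerate}
\item Each prime dividing the norm of $D$ ramifies in $\KK$ or divides $r$. In particular, the Frobenius-Schur exponent of $\C$ is odd.
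\item If $r$ is prime or $r<27$, then $\FPdim(\C)\leq(12r^2)^{2^{r-1}}$. There are finitely many such $\C$ of each of these ranks, up to equivalence.
\item If $r=5$, then $\C$ has the fusion rules of $\mathcal{T}_{11}$. The ranks $7$ and $19$ do not occur.
\end{enumerate}
\end{theorem}

The field $\KK$ is not fixed in any part of this statement. The main new ingredient, Theorem \ref{th:cong}, applies to every spherical fusion category. It says that if $\sigma\in\mathrm{Gal}(\KK/\Q)$ fixes all dimensions modulo an unramified prime $\pp$, then
\begin{equation}
D/\sigma(D)\equiv\pm1\pmod{\pp}.
\end{equation}
These $\sigma$ lie in a group on which $D/\sigma(D)$ reduces to a character, and the content of the theorem is that this character is at most quadratic. This is why the parity of the rank matters.

\par Theorem \ref{main} falls short of a complete classification. Even ranks are not treated, and for composite $r\geq27$ we prove only the first part. The classification of \cite{NWZ} does not extend verbatim to even rank (Example \ref{ex:e8}), but we know of no such obstacle in odd rank.

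\begin{question}
Does every transitive spherical fusion category of odd rank admit a braiding?
\end{question}

\par Several tools come from earlier work. The reduction of Frobenius-Schur indicators of $p$-power degree modulo $p$ is the device behind the Cauchy theorems of \cite{KSZ,BNRW}; we apply it to the generalized indicators of Ng and Schauenburg \cite{NS}. A prime-power factor of the modular representation is reduced modulo a prime, for another purpose, in \cite[Lemma 4.1]{MSY}. The use of second indicators to constrain formal codegrees is due to Ostrik \cite{O2,O3}, and our Galois manipulation of them parallels the treatment of higher Gauss sums in \cite{NSW}. Parts 2 and 3 of Theorem \ref{main} also use Schopieray's conductor inequality \cite{Sch}.

\par Section \ref{sec:pre} states the results we quote, and Section \ref{sec:cong} proves the congruence. The three parts of Theorem \ref{main} are proved in order in Section \ref{sec:odd}, with one elementary inequality deferred to Appendix \ref{app}. Figure \ref{fig:notation} lists the symbols used throughout.

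\begin{figure}[H]
\centering
\begin{equation*}
\begin{array}{|c|c|}
\hline \text{Notation} & \text{Meaning} \\\hline\hline
\C,\ \Z & \text{a spherical fusion category over }\mathbb{C}\text{ and its double} \\
\Irr(\C),\ r & \text{the isomorphism classes of simple objects of }\C\text{ and their number} \\
D & \text{global dimension of }\C \\
\KK,\ \Gamma & \text{the field generated by the dimensions of objects of }\C\text{ and its Galois group} \\
\Tr,\ \Nm & \text{trace and norm from }\KK\text{ to }\Q \\
x_\sigma,\ u_\sigma & 1/\sigma(D)\text{ and }D/\sigma(D),\text{ for }\sigma\in\Gamma \\
s,\ t,\ S & \text{normalized modular data of }\Z,\text{ and }S=Ds \\
\theta_X,\ N & \text{twist of }X\in\Irr(\Z)\text{ and the order of }t \\
\zeta_m,\ \sigma_a & \exp(2\pi i/m)\text{ and the automorphism }\zeta_N\mapsto\zeta_N^a \\\hline
\end{array}
\end{equation*}
\caption{Notation}
\label{fig:notation}
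\end{figure}

\section{Spherical fusion categories}\label{sec:pre}

Our terminology is that of \cite{EGNO}. Section \ref{sub:double} applies to any spherical fusion category $\C$, and Section \ref{sub:trans} specializes to the transitive case.

\subsection{Modular data of doubles}\label{sub:double}

The double $\Z:=\Z(\C)$ is modular of global dimension $D^2$. Let $F:\Z\to\C$ be the forgetful functor. The order $N$ of $t=\mathrm{diag}(\theta_X)$ is the Frobenius-Schur exponent of $\C$. The matrix $S$ is symmetric and $S_{X,Y}=\dim(X)\chi_X(Y)$, where $\chi_X$ is a character of the Grothendieck ring of $\Z$ and $\chi_\one=\dim$. For $V\in\Irr(\Z)$, let $N_V$ be the matrix with entries $(N_V)_{X,Y}=\dim\Hom(X,V\otimes Y)$. By the Verlinde formula, $sN_Vs^{-1}$ and $s^{-1}N_Vs$ are diagonal. One has entries $\chi_X(V)$ and the other has entries $\chi_X(V^\ast)$. The matrices $s^{-1}N_Vs$ span all diagonal matrices.

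\par We use the following five results.

\begin{enumerate}
\item[(F1)] \cite[Proposition 5.7, Theorem 6.7]{NS}, \cite[Theorem II, Section 4]{DLN}. Sending $\mathfrak{s}=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ to $s$ and $\mathfrak{t}=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $t$ defines a unitary representation $\rho$ of $\mathrm{SL}(2,\ZZ/N\ZZ)$ with entries in $\Q(\zeta_N)$. For $a$ prime to $N$, the matrix $G_a:=\rho(\mathrm{diag}(a,a^{-1}))$ is a signed permutation matrix and $\sigma_a(s)=G_as$.

\item[(F2)] \cite[Theorems 2.5 and 2.13]{O3}, \cite[Section 2]{Sch}. The field $\KK$ is a real subfield of $\Q(\zeta_N)$. For each $\sigma\in\Gamma$ there is $A_\sigma\in\Irr(\Z)$ with trivial twist such that $s_{A_\sigma,Y}=\sigma(\dim(Y)/D)$ for all $Y\in\Irr(\Z)$. Thus $\chi_{A_\sigma}=\sigma\circ\dim$ and $\dim(A_\sigma)=u_\sigma$. In particular, $u_\sigma$ is an algebraic integer of norm $1$.

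\item[(F3)] \cite[Section 2, Proposition 5.5]{NS}. For $V\in\C$, let $I(V)$ be the column vector with entries $\dim\Hom(F(X),V)$ for $X\in\Irr(\Z)$. For each $m\geq1$ and $X\in\Irr(\Z)$ there is an operator $E$ on $\Hom(F(X),V^{\otimes m})$ with
\begin{equation}
E^m=\theta_X^{-1}\qquad\text{and}\qquad\mathrm{tr}(E)=\big(st^mI(V)\big)_X.
\end{equation}

\item[(F4)] \cite[Theorem 3.9]{BNRW}. The integers $N$ and $\Nm(D)$ have the same prime divisors.

\item[(F5)] \cite[Theorem 5.1]{Sch}. If $\psi$ is a character of $\Gamma$ with conductor $\ff(\psi)$, then $\big|\sum_{\sigma\in\Gamma}\psi(\sigma)x_\sigma\big|^2\leq1/\ff(\psi)$.
\end{enumerate}

We will also apply (F3) with $\Z$ in place of $\C$. The double of $\Z$ is $\Z\boxtimes\Z^{\mathrm{rev}}$, with modular representation $\rho\otimes\overline{\rho}$. Label its simple objects as $X\boxtimes Y^\ast$, so that vectors become square matrices. The modular group then acts by conjugation through $\rho$, and $I(V)$ becomes $N_V$. So for $V,X,Y\in\Irr(\Z)$ there is an operator $E$ on a space of dimension $(N_V^m)_{X,Y}$ with
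\begin{equation}\label{eq:cable}
E^m=\theta_Y/\theta_X\qquad\text{and}\qquad\mathrm{tr}(E)=\big(st^mN_Vt^{-m}s^{-1}\big)_{X,Y}.
\end{equation}

\begin{lemma}\label{lem:stable}
The subring $R_\Z\subset\KK$ spanned by the dimensions of objects of $\Z$ contains every $u_\sigma$ and is stable under $\Gamma$.
\end{lemma}

\begin{proof}
The first claim is part of (F2). The inverse of an algebraic unit is an integer polynomial in that unit, so $u_\sigma^{-1}\in R_\Z$ as well. The column of $\sigma_a(s)=G_as$ indexed by $\one$ shows that for each $Y\in\Irr(\Z)$ there is $Y'\in\Irr(\Z)$ with $\sigma(\dim(Y)/D)=\pm\dim(Y')/D$. Hence $\sigma(\dim(Y))=\pm u_\sigma^{-1}\dim(Y')\in R_\Z$.
\end{proof}

\subsection{Transitive fusion categories}\label{sub:trans}

Suppose $\C$ is transitive. Then $\dim$ identifies its Grothendieck ring with an order $R_\C$ in $\KK$, which contains $R_\Z$. Every simple object is self-dual, because $\dim(V)=\dim(V^\ast)$. The characters of $R_\C$ are the restrictions of the $\sigma\in\Gamma$, and their formal codegrees \cite{Ocod} are the numbers $\sigma(D)$. One of these characters is $\FPdim$, so $\FPdim(\C)$ is the largest conjugate of $D$. The orthogonality relations for characters read
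\begin{equation}\label{eq:orth}
\Tr\big(\dim(V)\dim(W)/D\big)=\delta_{V,W}\qquad(V,W\in\Irr(\C)).
\end{equation}
In particular, $\sum_\sigma x_\sigma=1$ and $\Tr(\alpha/D)\in\ZZ$ for all $\alpha\in R_\C$. Writing $\ZZ_\KK$ for the ring of integers and taking determinants in (\ref{eq:orth}) gives
\begin{equation}\label{eq:disc}
\Nm(D)=\mathrm{disc}(R_\C)=[\ZZ_\KK:R_\C]^2\,\mathrm{disc}(\KK).
\end{equation}

\begin{example}\label{ex:e8}
The category $\mathcal{T}_p$ is transitive, with $\KK=\Q(\zeta_p+\zeta_p^{-1})$ and $D=p/(2-\zeta_p-\zeta_p^{-1})$. The even part of the $E_8$ subfactor has rank $4$ and a simple object of dimension $1+2\cos(\pi/15)$, which has degree $4$. So it is transitive as well, although the list of \cite{NWZ} contains nothing of rank $4$.
\end{example}

\section{Congruence representations modulo a prime}\label{sec:cong}

In this section $\C$ is any spherical fusion category. Our goal is the following.

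\begin{theorem}\label{th:cong}
Let $p$ be a prime which is unramified in $\KK$, let $\pp$ be a prime of $\KK$ above $p$, and let $\sigma\in\Gamma$. If $\sigma(\alpha)\equiv\alpha\pmod\pp$ for all $\alpha\in R_\Z$, then $D/\sigma(D)\equiv\pm1\pmod\pp$.
\end{theorem}

Since $F$ preserves dimensions, the hypothesis holds whenever $\sigma$ fixes the dimensions of the simple objects of $\C$ modulo $\pp$.

\par Let $\Lambda$ be the localization of $\ZZ[\zeta_N]$ at a prime above $\pp$, and let $\pi$ be a uniformizer. A matrix is \emph{integral} if its entries lie in $\Lambda$, and all congruences in this section are modulo $\pi$. Write $N=p^kN'$ with $p\nmid N'$, so that
\begin{equation}
\mathrm{SL}(2,\ZZ/N\ZZ)=H_p\times H',\qquad H_p:=\mathrm{SL}(2,\ZZ/p^k\ZZ),\qquad H':=\mathrm{SL}(2,\ZZ/N'\ZZ).
\end{equation}
Factor $s=s_ps'=s's_p$ accordingly. Fix a power $q>1$ of $|\Lambda/\pi\Lambda|$ which is divisible by $p^k$ and congruent to $1$ modulo $N'$. Then $t':=t^q$ is the image under $\rho$ of the $H'$-component of $\mathfrak{t}$.

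\begin{lemma}\label{lem:frob}
If $M$ is a $\Lambda$-linear combination of the matrices $N_V$, then $s_pMs_p^{-1}$ is integral and $s_pMs_p^{-1}\equiv M^q$.
\end{lemma}

\begin{proof}
The $N_V$ commute, and $\alpha^q\equiv\alpha$ for all $\alpha\in\Lambda$. So both sides are linear in $M$ modulo $\pi$, and we may take $M=N_V$.

\par Use (\ref{eq:cable}) with $m=q$. If $\lambda$ is an eigenvalue of $E$, then
\begin{equation}
\big(\lambda\,\theta_X^q\theta_Y^{-q}\big)^q=(\theta_X/\theta_Y)^{q^2-1}.
\end{equation}
The right side has $p$-power order since $N'$ divides $q^2-1$. Thus $\lambda\,\theta_X^q\theta_Y^{-q}$ is a root of unity of $p$-power order, and is congruent to $1$ modulo every prime above $p$. Summing over the eigenvalues shows that $\theta_X^q\theta_Y^{-q}\,\mathrm{tr}(E)$ is an algebraic integer congruent to $(N_V^q)_{X,Y}$. In matrix form, $(t'st')N_V(t'st')^{-1}$ is integral and congruent to $N_V^q$.

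\par The element $\mathfrak{t}^q\mathfrak{s}\mathfrak{t}^q$ has component $\mathfrak{s}$ in $H_p$, and component $\mathfrak{t}\mathfrak{s}\mathfrak{t}=\mathfrak{s}\mathfrak{t}^{-1}\mathfrak{s}^{-1}$ in $H'$. Hence $t'st'=s_p\cdot s(t')^{-1}s^{-1}$. The second factor commutes with $N_V$ by the Verlinde formula, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:int}
Every matrix in $\rho(H')$ is integral.
\end{lemma}

\begin{proof}
The finite group $\rho(H')$ is generated by $t'$ and $L:=st's^{-1}$, so it is enough to show that $L$ is integral. By the Verlinde formula, $L=\sum_Vy_VN_V$ for some scalars $y_V$. These are the entries of the column of $L$ indexed by $\one$, so they lie in $\Q(\zeta_N)$. Let $j\geq0$ be least such that $\pi^jy_V\in\Lambda$ for all $V$, and put $M:=\pi^jL$. Now $L$ commutes with $s_p$ and $L^q=L$. By Lemma \ref{lem:frob},
\begin{equation}
M=s_pMs_p^{-1}\equiv M^q=\pi^{j(q-1)}M.
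\end{equation}
If $j>0$ this gives $M\equiv0$, contradicting the minimality of $j$.
\end{proof}

It follows that the matrix
\begin{equation}\label{eq:P}
P:=s'S=Ss'=D\,(s')^2s_p
\end{equation}
is integral. Call $X\in\Irr(\Z)$ \emph{principal} if $\chi_X(Y)\equiv\dim(Y)$ for all $Y\in\Irr(\Z)$.

\begin{lemma}\label{lem:P}
We have $P_{\one,\one}\not\equiv0$, and $P_{X,X}\equiv\dim(X)^2P_{\one,\one}$ for every principal $X$.
\end{lemma}

\begin{proof}
If $X$ is principal, row $X$ of $S$ is congruent to $\dim(X)$ times row $\one$, and likewise for columns. The factorizations $P=Ss'$ and $P=s'S$ then give, for all $Y\in\Irr(\Z)$,
\begin{equation}\label{eq:rankone}
P_{X,Y}\equiv\dim(X)P_{\one,Y}\qquad\text{and}\qquad P_{Y,X}\equiv\dim(X)P_{Y,\one}.
\end{equation}
This proves the second claim.

\par Let $\mathbf{d}$ be the column vector of dimensions of simple objects of $\Z$, so that $\mathbf{v}:=s'\mathbf{d}$ is column $\one$ of $P$. Since $\mathbf{d}_\one=1$ and $(s')^{-1}$ is integral, there is some $X$ with $\mathbf{v}_X\not\equiv0$. For $V\in\Irr(\Z)$ we have $N_V\mathbf{d}=\dim(V)\mathbf{d}$, so Lemmas \ref{lem:frob} and \ref{lem:int} give
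\begin{equation}
(sN_Vs^{-1})\mathbf{v}=s'(s_pN_Vs_p^{-1})\mathbf{d}\equiv s'N_V^q\mathbf{d}=\dim(V)^q\mathbf{v}\equiv\dim(V)\mathbf{v}.
\end{equation}
Hence the entry at $X$ of the diagonal matrix $sN_Vs^{-1}$ is congruent to $\dim(V)=\dim(V^\ast)$ for every $V$. So $X$ is principal, and (\ref{eq:rankone}) gives $0\not\equiv\mathbf{v}_X=P_{X,\one}\equiv\dim(X)P_{\one,\one}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cong}]
As $p$ is unramified in $\KK$, we have $\KK\subset\Q(\zeta_{N'})$. So $\sigma$ is the restriction of some $\sigma_a$ with $a$ congruent to $1$ modulo $p^k$. Then $G_a\in\rho(H')$ commutes with $s_p$. It also commutes with $(s')^2$, which is the image of a central element. By (\ref{eq:P}), $G_a$ commutes with $P$.

\par Put $A:=A_\sigma$. By (F1) and (F2), row $\one$ of $G_as$ is row $A$ of $s$. Since $s$ is invertible, $(G_a)_{\one,A}=1$, and so
\begin{equation}
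P_{\one,\one}=(G_aPG_a^{-1})_{\one,\one}=P_{A,A}.
\end{equation}
The hypothesis on $\sigma$ says that $A$ is principal. Lemma \ref{lem:P} now gives $u_\sigma^2=\dim(A)^2\equiv1$.
\end{proof}

\begin{example}
Both signs occur with $p=3$ among the categories studied in \cite{Izumi}. The near-group category of type $C_5+5$ has $\KK=\Q(\sqrt5)$, and its noninvertible simple object has dimension $(5+3\sqrt5)/2$. For $\sigma\neq1$ we find $u_\sigma=(7+3\sqrt5)/2$, which is $-1$ modulo $3$. For the Haagerup category, put $d:=(3+\sqrt{13})/2$. The simple objects of its double have dimensions $1$, $3d$, $1+3d$ and $2+3d$, and $u_\sigma=1+3d$ is $1$ modulo $3$.
\end{example}

\section{Odd rank}\label{sec:odd}

From now on $\C$ is a transitive spherical fusion category of odd rank $r>1$. Each subsection proves one part of Theorem \ref{main}.

\subsection{Prime divisors}

\begin{theorem}\label{th:primes}
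If a prime $p$ divides $\Nm(D)$ and is unramified in $\KK$, then $p$ divides $r$. Moreover, $N$ is odd.
\end{theorem}

\begin{proof}
Choose a prime $\pp$ of $\KK$ above $p$ with $D\in\pp$, and define
\begin{equation}
B:=\{\sigma\in\Gamma:\sigma(\alpha)\equiv\alpha\pmod\pp\ \text{ for all }\alpha\in R_\Z\}.
\end{equation}
Let $\sigma,\sigma'\in B$. By Lemma \ref{lem:stable}, $\sigma\sigma'(\alpha)\equiv\sigma'(\alpha)\equiv\alpha$ for all $\alpha\in R_\Z$, and $u_{\sigma\sigma'}=u_\sigma\,\sigma(u_{\sigma'})\equiv u_\sigma u_{\sigma'}$. So $B$ is a subgroup of $\Gamma$, and $\sigma\mapsto u_\sigma$ reduces to a homomorphism $B\to(\ZZ_\KK/\pp)^\times$. By Theorem \ref{th:cong} its values are $\pm1$. Since $|B|$ is odd, $u_\sigma\equiv1$ for all $\sigma\in B$.

\par On the other hand, every $\alpha\in R_\Z$ satisfies
\begin{equation}
\sum_{\sigma\in\Gamma}u_\sigma\,\sigma(\alpha)=D\Tr(\alpha/D)\in D\ZZ\subset\pp.
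\end{equation}
This is a linear relation among the ring homomorphisms $R_\Z\to\ZZ_\KK/\pp$ induced by the elements of $\Gamma$. Distinct homomorphisms to a field are linearly independent, so the coefficients of those $\sigma$ which induce the same homomorphism as the identity sum to zero. That is,
\begin{equation}
0\equiv\sum_{\sigma\in B}u_\sigma\equiv|B|\pmod\pp.
\end{equation}
Thus $p$ divides $|B|$, which divides $r$.

\par In an abelian extension of $\Q$, the inertia group at $2$ is a $2$-group. So $2$ is unramified in $\KK$, and it does not divide $r$. Therefore $\Nm(D)$ is odd, and so is $N$ by (F4).
\end{proof}

Because $N$ is odd, the automorphism $\sigma_2$ is defined. Let $\tau\in\Gamma$ be the restriction of $\sigma_2^{-1}$.

\begin{corollary}\label{cor:sum}
We have $F(A_\tau)\cong\bigoplus_{V\in\Irr(\C)}V$. Consequently $\tau\neq1$ and
\begin{equation}\label{eq:square}
\sum_{\sigma\in\Gamma}\frac{x_{\sigma\tau}^2}{x_\sigma}=r.
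\end{equation}
\end{corollary}

\begin{proof}
Each $V\in\Irr(\C)$ is self-dual, so $\Hom(\one,V\otimes V)$ is a line. By (F3) with $m=2$, we have $(st^2I(V))_\one=\pm1$. Apply $\sigma_2^{-1}$, and then use (F2) and (F3) with $m=1$:
\begin{equation}
\pm1=\big(stI(V)\big)_{A_\tau}=\dim\Hom(F(A_\tau),V).
\end{equation}
This proves the first claim. Taking dimensions, $u_\tau=\sum_V\dim(V)$. So $\Tr(u_\tau^2/D)=r$ by (\ref{eq:orth}), which is (\ref{eq:square}). If $\tau$ were trivial, the left side of (\ref{eq:square}) would be $\sum_\sigma x_\sigma=1$.
\end{proof}

\subsection{A bound on the dimension}

Recall that the conductor of a cyclic field of odd prime degree $g$ is a product of distinct primes congruent to $1$ modulo $g$, possibly multiplied by $g^2$. All nontrivial characters of its Galois group have this conductor.

\begin{theorem}\label{th:bound}
If $r$ is prime or $r<27$, then $\FPdim(\C)\leq(12r^2)^{2^{r-1}}$.
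\end{theorem}

\begin{proof}
Let $\Delta:=\langle\tau\rangle$ and $g:=[\Gamma:\Delta]$. By Corollary \ref{cor:sum}, $g$ is a proper divisor of $r$, so $g\in\{1,3,5,7\}$. We first show that each coset of $\Delta$ contains some $\sigma$ with $x_\sigma\geq1/(12r)$. For $g=1$ this follows from $\sum_\sigma x_\sigma=1$.

\par For $g>1$, let $\ff$ be the conductor of the fixed field of $\Delta$. Then $\sigma_2$ acts trivially on this field. As $2$ is a primitive root modulo $11$ and modulo $29$, neither is a possible value of $\ff$. So $\ff$ is at least $7$, $25$, $43$ for $g=3$, $5$, $7$, respectively. In each case $1-(g-1)/\sqrt{\ff}>1/12$. Fourier inversion on $\Gamma/\Delta$ and (F5) give, for every coset $C$ of $\Delta$,
\begin{equation}
\sum_{\sigma\in C}x_\sigma\geq\frac1g\left(1-\frac{g-1}{\sqrt{\ff}}\right)>\frac1{12g}.
\end{equation}
The claim follows because $|C|=r/g$.

\par Put $z_\sigma:=x_\sigma/r$. All terms in (\ref{eq:square}) are positive, so $z_\sigma\geq z_{\sigma\tau}^2$. Given $\sigma\in\Gamma$, choose $0\leq j<r$ with $z_{\sigma\tau^j}\geq1/(12r^2)$. Then $x_\sigma\geq z_\sigma\geq(12r^2)^{-2^j}$. This bounds every conjugate of $D$, and $\FPdim(\C)$ is one of them.
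\end{proof}

Only finitely many fusion rings have Frobenius-Perron dimension below a given bound, and each has finitely many categorifications \cite[Theorem 2.28]{ENO}. This completes the proof of the second part of Theorem \ref{main}.

\subsection{Ranks $5$, $7$ and $19$}

\begin{theorem}\label{th:small}
The rank $r$ is neither $7$ nor $19$. If $r=5$, then $\C$ has the fusion rules of $\mathcal{T}_{11}$.
\end{theorem}

\begin{proof}
Let $r\in\{5,7,19\}$ and let $\ff$ be the conductor of $\KK$, so that $\mathrm{disc}(\KK)=\ff^{r-1}$. The element $\tau$ generates $\Gamma$. Put $y_i:=rx_{\tau^i}$ for $i\in\ZZ/r\ZZ$. From (\ref{eq:orth}), from (F5) with Parseval's identity, and from (\ref{eq:square}), we get
\begin{equation}\label{eq:three}
\sum_iy_i=r,\qquad\sum_i(y_i-1)^2\leq\frac{r(r-1)}{\ff},\qquad\sum_i\frac{y_{i+1}^2}{y_i}=r^2.
\end{equation}
Also $\log(\Nm(D)/r^r)=-\sum_i\log y_i$. When $\ff\geq\ff_0$, Lemma \ref{lem:app} bounds this quantity from above, and (\ref{eq:disc}) bounds it from below by $\log(\ff_0^{r-1}/r^r)$. Both bounds are recorded in Figure \ref{fig:num}.

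\begin{figure}[H]
\centering
\begin{equation*}
\begin{array}{|ccc|cc|}
\hline r & \ff_0 & c & \text{Upper bound} & \text{Lower bound} \\\hline\hline
5 & 11 & 0.26 & 5.9 & 1.5 \\
5 & 25 & 0.50 & 3.5 & 4.8 \\
7 & 29 & 0.28 & 6.0 & 6.5 \\
19 & 191 & 0.10 & 10.9 & 38.5 \\\hline
\end{array}
\end{equation*}
\caption{Bounds on $\log(\Nm(D)/r^r)$ for $\ff\geq\ff_0$, rounded outward, and the constant $c$ used in Lemma \ref{lem:app}}
\label{fig:num}
\end{figure}

The least conductors in degrees $7$ and $19$ are $29$ and $191$, and the two least conductors in degree $5$ are $11$ and $25$. The last three rows are contradictory, which leaves $r=5$ and $\KK=\Q(\zeta_{11}+\zeta_{11}^{-1})$.

\par Since $\log(11^6/5^5)>6.3$, the first row gives $\Nm(D)<11^6$. By (\ref{eq:disc}) and Theorem \ref{th:primes}, $\Nm(D)=11^{4+2a}5^{2b}$ for some integers $a,b\geq0$. The ideal generated by $D$ is $\Gamma$-invariant by (F2), and $5$ is unramified. So $b>0$ would force $5$ to divide $D$, giving $\Nm(D)\geq11^4\cdot5^5>11^6$. Hence $a=b=0$ and $R_\C=\ZZ_\KK$.

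\par The numbers $\eta_j:=\zeta_{11}^j+\zeta_{11}^{-j}$ for $1\leq j\leq5$ form a basis of $\ZZ_\KK$ and sum to $-1$. The dual basis under the trace form is $(\eta_j-2)/11$. Therefore
\begin{equation}
\frac1D=\sum_{j=1}^5m_j\frac{\eta_j-2}{11},\qquad m_j:=\Tr(\eta_j/D)\in\ZZ,\qquad\sum_{j=1}^5m_j=-1.
\end{equation}
It follows that $\Tr(1/D^2)=(2+\sum_jm_j^2)/11$, while (\ref{eq:three}) gives $\Tr(1/D^2)\leq3/11$. So one $m_j$ equals $-1$ and the others vanish, that is, $D=11/(2-\eta_j)$.

\par This is the global dimension of a Galois conjugate $\mathcal{T}$ of $\mathcal{T}_{11}$, and $R_{\mathcal{T}}=\ZZ_\KK$ by (\ref{eq:disc}). By (\ref{eq:orth}), the dimensions of the simple objects of $\C$ and of $\mathcal{T}$ are two orthonormal bases of the lattice $\ZZ_\KK$ under the positive definite form $\Tr(\alpha\beta/D)$. They therefore agree up to signs. Both bases are positive in the unique embedding of $\KK$ which maximizes $D$, since it gives the Frobenius-Perron character. So the bases coincide, and hence so do the fusion rules.
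\end{proof}

\appendix

\section{An inequality for cyclic sequences}\label{app}

Define $\phi(y):=y-1-\log y$ for $y>0$.

\begin{lemma}\label{lem:app}
Let $r\geq3$, and let $y_i>0$ for $i\in\ZZ/r\ZZ$ satisfy (\ref{eq:three}) with $\ff\geq\ff_0$. Suppose
\begin{equation}
0<c\leq1-\sqrt{\frac{(r-1)(r-2)}{2\ff_0}},
\end{equation}
and put $b:=c^2/r^2$ and $\kappa:=\phi(c)/(1-c)^2$. Then
\begin{equation}
-\sum_i\log y_i\leq\phi(b)+\kappa\left(\frac{r(r-1)}{\ff_0}-(1-b)^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Suppose two of the $y_i$ are less than $c$. The numbers $y_i-1$ for the other $r-2$ indices then sum to more than $2(1-c)$. By the Cauchy-Schwarz inequality,
\begin{equation}
\sum_i(y_i-1)^2>2(1-c)^2+\frac{4(1-c)^2}{r-2}=\frac{2r(1-c)^2}{r-2}\geq\frac{r(r-1)}{\ff_0},
\end{equation}
contrary to (\ref{eq:three}). So at most one $y_i$ is less than $c$. If there is one, then $y_i\geq y_{i+1}^2/r^2\geq b$.

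\par The function
\begin{equation}
\frac{\phi(y)}{(y-1)^2}=\int_0^1\frac{w\,dw}{1+w(y-1)}
\end{equation}
is decreasing. Hence $h(y):=\phi(y)-\kappa(y-1)^2$ is nonpositive for $y\geq c$, and is nonnegative and decreasing on $(0,c]$. It follows that $\sum_ih(y_i)\leq h(b)$. Since $\sum_i(y_i-1)=0$, we conclude that
\begin{equation*}
-\sum_i\log y_i=\sum_i\phi(y_i)\leq h(b)+\kappa\sum_i(y_i-1)^2\leq h(b)+\kappa\,\frac{r(r-1)}{\ff_0}.\qedhere
\end{equation*}
\end{proof}

\end{document}
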